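\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\prob}[1]{\mathrm{Prob}\left[#1\right]}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}

\begin{document}

\title{Query-Commit Matching in Non-Bipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In query-commit matching, edges are present independently with known probabilities, and a probed edge that is present must join the matching. We show that a probing policy can collect a $1-1/e$ fraction of the expected maximum matching weight in every triangle-free graph, and a $0.62$ fraction in every graph whose edge probabilities are at most $1/2$. The policy comes from a fixed point argument, and we do not show how to find it in polynomial time.
\end{abstract}

\section{Introduction}

We study matching when the only way to learn whether a pair is compatible is to try it, and a successful trial is binding. Each edge of a known graph has a weight and a probability of being present. A policy probes edges one at a time and keeps every present edge that it finds. Its \emph{ratio} compares the expected weight it collects with the expected weight of the best matching among the present edges.

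The usual motivation is kidney exchange, where two patient--donor pairs that pass a compatibility test go on to a transplant. Any pair may be compatible with any other, so the graph need not be bipartite.

Probing in decreasing order of weight gives ratio $1/2$. For bipartite graphs, Gamlath, Kale and Svensson \cite{GKS} obtained $1-1/e\approx0.632$. It is open whether this much is possible in general graphs. The best published bounds known to us are $0.535$ with weights \cite{MM} and $0.573$ without weights \cite{CTT}.

We use a single algorithm, the {\sl offset algorithm}, which has one parameter $\theta_e$ for each edge:
\begin{itemize}
\item Give each edge $e$ an independent uniform time in $[\theta_e,\theta_e+1]$.
\item Until a fixed deadline, probe each edge at its time if both of its endpoints are unmatched.
\end{itemize}
For arbitrary nonnegative weights, suitable offsets give the following ratios (see also Table~\ref{tab:results}).
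\begin{enumerate}
\item In every triangle-free graph, with any edge probabilities, the ratio is at least $1-1/e$. This answers the question above for these graphs.
\item In every graph with edge probabilities at most $1/2$, the ratio is at least $0.62$. The restriction is needed only for edges that lie in a triangle.
\end{enumerate}

These results fall short of a full answer in three ways. With triangles our constant is $0.62$ rather than $1-1/e$. We prove no guarantee when an edge of a triangle has probability above $1/2$. Finally, the earlier algorithms run in polynomial time, whereas we only prove that good offsets exist. We know of no earlier bounds better than those quoted even for policies with unlimited computation.

The analysis has two steps. Brouwer's theorem gives offsets under which no edge is selected more often than a prescribed target. If some edge misses its target, then the earliest edges form a subgraph on which the algorithm is purely greedy and yet \emph{every} vertex is matched rarely. We rule this out by counting. Say that a vertex \emph{chooses} the other end of its earliest present edge. A chosen vertex always ends up matched, and every vertex with a present edge makes one choice. Without triangles, different neighbors choose a given vertex independently, so some vertex is likely to be chosen. With triangles these events are positively correlated, and most of our work goes into bounding that correlation.

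\smallskip
\noindent{\bf Related work:}
Matching with binding probes was studied by Chen {\sl et al.} \cite{CIKMR}, who also limit the number of probes at each vertex. Costello, Tetali and Tripathi \cite{CTT} compare with the offline optimum, as we do. The constraints (\ref{eq:star}) on the marginals of that optimum are taken from \cite{CTT,GKS}.

For weighted bipartite graphs, Derakhshan and Farhadi \cite{DF} improved on $1-1/e$, and Peng and Tang \cite{PT26} recently reached $0.698$. For weighted general graphs, Fu {\sl et al.} \cite{FTWWZ} obtained $8/15$ by a reduction to contention resolution with vertices arriving in random order. MacRury and Ma \cite{MM} improved this to $0.535$, with better bounds in the absence of short odd cycles. That contention resolution problem has value $(1+e^{-2})/2<0.568$ even on bipartite graphs \cite{FTWWZ,MM}, so it cannot give either of our bounds.

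Several of our ingredients have precedents. Selecting each edge with exactly a target probability is standard in contention resolution \cite{EFGT}. Peng and Tang \cite{PT22} encode a choice of order by giving each item its own arrival time distribution. Our correlation bound combines an argument in the style of Boppana and Spencer's proof of Janson's inequality \cite{BS} with a Cauchy--Schwarz step that is a case of Finner's inequality \cite{Finner}. We prove both parts directly.

\section{Definitions and Statement of the Problem}\label{sec:def}

An \emph{instance} consists of a finite simple graph $G=(V,E)$, probabilities $p_e\in[0,1]$, and weights $c_e\ge0$. Edge $e$ is \emph{present} with probability $p_e$, independently of the other edges. A policy may probe an edge once, and only while both its endpoints are unmatched. If the edge is present it is \emph{selected}. We write $\delta(u)$ for the edges at $u$, $N(u)$ for the neighbors of $u$, and $x(B)=\sum_{e\in B}x_e$.

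A vector $x\in[0,1]^E$ is \emph{admissible} if
\begin{equation}\label{eq:star}
x(B)\le 1-\prod_{e\in B}(1-p_e)\qquad\text{for all }u\in V\text{ and }B\subseteq\delta(u).
\end{equation}
Fix a maximum weight matching for each possible set of present edges, and let $x_e$ be the probability that it contains $e$. This $x$ is admissible, since the matching has at most one edge of $B$, and has none if no edge of $B$ is present. The expected optimum is $\sum_e c_ex_e$. To obtain ratio $\alpha$ it therefore suffices to select each edge $e$ with probability $\alpha x_e$.

A \emph{clocked subgraph} is a subgraph $H=(V,F)$ of $G$ with independent \emph{firing times} $\xi_e\in[0,\infty]$, $e\in F$. With probability $p_e$ the time $\xi_e$ is uniform in some interval of length one, and otherwise $\xi_e=\infty$. Vertex $u$ \emph{chooses} $w$ if $uw\in F$ and $\xi_{uw}$ is finite and smaller than every other firing time at $u$. Call this event $A_{uw}$, and define
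\[
\pi_{uw}=\prob{A_{uw}},\qquad
a_u=\sum_w\pi_{uw}=1-\prod_{e\in F\cap\delta(u)}(1-p_e),
\]
\[
q_w=\prob{\text{no vertex chooses }w}.
\]
For $0<\alpha<1$, the instance is \emph{$\alpha$-good} if every clocked subgraph satisfies
\begin{equation}\label{eq:good}
\prod_{w\in V}q_w\;\le\;\prod_{u\in V}(1-\alpha a_u).
\end{equation}

We use two standard theorems. Brouwer's theorem says that a continuous map from a closed cube to itself has a fixed point. Harris's inequality \cite{Harris} says that if an event $A$ is increasing and an event $B$ is decreasing in the same independent random variables, then $\prob{A\cap B}\le\prob{A}\prob{B}$.

\section{The Offset Algorithm}\label{sec:offset}

Let $L=|E|$ and $\theta\in[0,L]^E$. The algorithm $\mathit{Offset}_\theta$ draws independent times $T_e$, with $T_e$ uniform in $[\theta_e,\theta_e+1]$. It goes through the edges with $T_e\le L$ in increasing order of time, and probes those whose endpoints are both unmatched. Let $\mu_e(\theta)$ be the probability that it selects $e$.

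\begin{theorem}\label{thm:fixed}
If the instance is $\alpha$-good and $x$ is admissible, then there is a $\theta\in[0,L]^E$ with $\mu_e(\theta)=\alpha x_e$ for every edge $e$.
\end{theorem}
\begin{proof}
Moving one offset by $\epsilon$ changes the joint law of the times by at most $\epsilon$ in total variation, so each $\mu_e$ is continuous. Hence the map
\[
\Psi(\theta)_e=\min\bigl\{L,\ \max\{0,\ \theta_e+\mu_e(\theta)-\alpha x_e\}\bigr\}
\]
has a fixed point $\theta$ in $[0,L]^E$. Write $\mu_e=\mu_e(\theta)$. There are three cases.
\begin{itemize}
\item If $0<\theta_e<L$, then $\mu_e=\alpha x_e$.
\item If $\theta_e=L$, then $\mu_e\ge\alpha x_e$. But $e$ almost surely misses the deadline, so both sides are zero.
\item If $\theta_e=0$, then $\mu_e\le\alpha x_e$.
\end{itemize}
Thus $\mu_e\le\alpha x_e$ for every $e$. Suppose that the inequality is strict for some edge $e^*$. Then $\theta_{e^*}=0$.

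Let $[0,\tau]$ be the connected component of $\bigcup_e[\theta_e,\theta_e+1]$ containing $0$. Let $F$ be the set of edges whose intervals lie in this component. Then $e^*\in F$ and $\tau\le|F|\le L$. So every edge of $F$ meets the deadline and precedes every edge outside $F$.

Make $(V,F)$ a clocked subgraph by setting $\xi_e=T_e$ if $e$ is present and $\xi_e=\infty$ otherwise. Let $m_u$ be the probability that $u$ is matched by an edge of $F$. By (\ref{eq:star}),
\[
m_u=\sum_{e\in F\cap\delta(u)}\mu_e\;\le\;\alpha\, x(F\cap\delta(u))\;\le\;\alpha a_u ,
\]
and $m_u<\alpha a_u$ at the endpoints of $e^*$. Since every $1-\alpha a_u$ is positive,
\begin{equation}\label{eq:strict}
\prod_u(1-m_u)>\prod_u(1-\alpha a_u).
\end{equation}

If $u$ chooses $w$, then $u$ is unmatched just before time $\xi_{uw}$. Either $w$ has already been matched by an edge of $F$, or $uw$ is selected. Hence $1-m_w\le q_w$ for every $w$, and (\ref{eq:strict}) contradicts (\ref{eq:good}).
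\qed\end{proof}

\begin{theorem}\label{thm:trianglefree}
Every triangle-free instance is $(1-1/e)$-good. Hence it has offsets for which $\mathit{Offset}_\theta$ has ratio at least $1-1/e$.
\end{theorem}
\begin{proof}
Fix a clocked subgraph and a vertex $w$. The event $A_{uw}$ depends only on the edges at $u$. No two neighbors of $w$ are adjacent, so these events are independent, and
\[
q_w=\prod_u(1-\pi_{uw})\le\exp\Bigl(-\sum_u\pi_{uw}\Bigr).
\]
Multiplying over $w$ gives $\prod_wq_w\le\prod_ue^{-a_u}$. By convexity $e^{-a}\le1-(1-1/e)a$ for $a\in[0,1]$, which proves (\ref{eq:good}). Now apply Theorem~\ref{thm:fixed} to the marginals of the optimum.
\qed\end{proof}

\section{Results for graphs that contain triangles}\label{sec:general}

\subsection{The offset algorithm in general graphs: a ratio of $0.62$}

The algorithm needs no change. The difficulty is that two adjacent neighbors of $w$ may choose each other, so that one edge deprives $w$ of two chances to be chosen. Our main theorem shows that this costs little.

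\begin{theorem}\label{thm:main}
Suppose that $p_e\le1/2$ for every edge $e$ that lies in a triangle. Then the instance is $0.62$-good. Hence it has offsets for which $\mathit{Offset}_\theta$ has ratio at least $0.62$.
\end{theorem}

\subsection{Outline of the proof of Theorem~\ref{thm:main}}

Fix a clocked subgraph $H$. From now on, neighbors and triangles are those of $H$. For adjacent $u$ and $w$ let
\[
V_{uw}=\sum_{y\in N(u)\cap N(w)}\Var\bigl(\prob{A_{uw}\mid\xi_{uy}}\bigr).
\]
This measures how much $A_{uw}$ depends on the edges that join $u$ to other neighbors of $w$. The following bound takes the place of independence.

\begin{theorem}\label{thm:unchosen}
In every clocked subgraph, with any edge probabilities, each vertex $w$ satisfies
\[
q_w^2\le\prod_{u\in N(w)}\bigl((1-\pi_{uw})^2+V_{uw}\bigr).
\]
\end{theorem}

Theorem~\ref{thm:unchosen} is proved in Appendix~\ref{app:unchosen}. We use it as follows; the details are in Appendix~\ref{app:main}.
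\begin{enumerate}
\item Multiply over $w$ and group the factors by the choosing vertex $u$. Each group involves only the independent clocks at $u$.
\item Bound the logarithm of each factor by $-2\pi_{uw}+\frac65\bigl(V_{uw}-\frac7{12}\pi_{uw}^2\bigr)$. The negative quadratic term comes from the slack in $1-\pi\le e^{-\pi}$.
\item Show that $\sum_w\bigl(V_{uw}-\frac7{12}\pi_{uw}^2\bigr)$ is small. Roughly, a summand can be positive only if $uw$ tends to come late among the edges at $u$, and then $u$ rarely chooses $w$.
\end{enumerate}

\section{Limits of the analysis for unrestricted probabilities}\label{sec:limits}

Some restriction on the probabilities is needed for the first assertion of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:limit}
For every $\alpha$ with $1-2/\sqrt{27}<\alpha<1$, some instance is not $\alpha$-good. (Here $1-2/\sqrt{27}\approx0.615$.)
\end{theorem}
\begin{proof}
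Take $k$ disjoint edges of probability $1/3$ that fire in $[0,1]$. Join their $2k$ endpoints to a new vertex $w$ by edges of probability $1$ that fire in $[1,2]$. Then $a_u=1$ for every vertex $u$.

Nobody chooses $w$ exactly when all $k$ disjoint edges fire, so $q_w=3^{-k}$. Every other vertex $u$ has $q_u=\frac23(1-\frac1{2k})$. The left side of (\ref{eq:good}) is thus at least $\frac14(4/27)^k$. For large $k$ this exceeds $(1-\alpha)^{2k+1}$.
\qed\end{proof}

This limits inequality (\ref{eq:good}) only. It is not an upper bound on the ratio of the algorithm.

\section{Discussion and Open Problems}

The fixed point turns an inequality about all vertices together into a guarantee for each edge. Two questions remain.
\begin{itemize}
\item Is ratio $1-1/e$ attainable in every instance? The proof of Theorem~\ref{thm:fixed} needs only one vertex with $m_u>\alpha a_u$. We counted a vertex as matched only when it is chosen, so there is room for improvement. A guarantee for all admissible vectors cannot exceed $2/3$, as a triangle with $p_e=1$ and $x_e=1/2$ shows.
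\item Can suitable offsets, or a distribution over offsets, be found in polynomial time? Once they are known, running the algorithm amounts to sorting the edges.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{BS} R.~Boppana and J.~Spencer. A useful elementary correlation inequality. \emph{J. Combin. Theory Ser. A}, 50, 1989.

\bibitem{CIKMR} N.~Chen, N.~Immorlica, A.~R. Karlin, M.~Mahdian, and A.~Rudra. Approximating matches made in heaven. In \emph{ICALP}, 2009.

\bibitem{CTT} K.~P. Costello, P.~Tetali, and P.~Tripathi. Stochastic matching with commitment. In \emph{ICALP}, 2012.

\bibitem{DF} M.~Derakhshan and A.~Farhadi. Beating $(1-1/e)$-approximation for weighted stochastic matching. In \emph{SODA}, 2023.

\bibitem{EFGT} T.~Ezra, M.~Feldman, N.~Gravin, and Z.~G. Tang. Online stochastic max-weight matching: prophet inequality for vertex and edge arrival models. In \emph{EC}, 2020.

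\bibitem{Finner} H.~Finner. A generalization of H\"older's inequality and some probability inequalities. \emph{Ann. Probab.}, 20, 1992.

\bibitem{FTWWZ} H.~Fu, Z.~G. Tang, H.~Wu, J.~Wu, and Q.~Zhang. Random order vertex arrival contention resolution schemes for matching, with applications. In \emph{ICALP}, 2021.

\bibitem{GKS} B.~Gamlath, S.~Kale, and O.~Svensson. Beating greedy for stochastic bipartite matching. In \emph{SODA}, 2019.

\bibitem{Harris} T.~E. Harris. A lower bound for the critical probability in a certain percolation process. \emph{Proc. Cambridge Philos. Soc.}, 56, 1960.

\bibitem{MM} C.~MacRury and W.~Ma. Random-order contention resolution via continuous induction: tightness for bipartite matching under vertex arrivals. In \emph{STOC}, 2024.

\bibitem{PT22} B.~Peng and Z.~G. Tang. Order selection prophet inequality: from threshold optimization to arrival time design. In \emph{FOCS}, 2022.

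\bibitem{PT26} B.~Peng and Z.~G. Tang. Harmonic Ranking for edge-weighted oblivious matching. arXiv:2608.12176, 2026.

\end{thebibliography}

\newpage
\appendix
\section*{APPENDIX}

\section{Table of results}

\begin{table}[h]
\caption{Ratios for weighted query-commit matching. The earlier bounds are attained in polynomial time; the new ones are existence results.}\label{tab:results}
\centering
\begin{tabular}{|l|l|l|}
\hline
Instances & Earlier bound & New bound\\
\hline
Triangle-free, any probabilities & below $0.568$ \cite{MM} & $1-1/e$ (Theorem~\ref{thm:trianglefree})\\
\hline
Any graph, $p_e\le1/2$ on triangles & $0.535$ \cite{MM} & $0.62$ (Theorem~\ref{thm:main})\\
\hline
\end{tabular}
\end{table}

\section{Proof of the main theorem}\label{app:main}

We derive Theorem~\ref{thm:main} from Theorem~\ref{thm:unchosen} and Lemmas~\ref{lem:range}, \ref{lem:sum} and \ref{lem:log}, which are stated and proved afterwards.

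\begin{proof}[of Theorem~\ref{thm:main}]
Fix a clocked subgraph. By Theorem~\ref{thm:unchosen},
\[
\prod_wq_w^2\le\prod_u\ \prod_{w\in N(u)}\bigl((1-\pi_{uw})^2+V_{uw}\bigr).
\]
Fix $u$ and drop it from the notation, writing $\pi_w$, $V_w$, $A_w$, $\xi_w$ and $a$. It suffices to prove
\begin{equation}\label{eq:vertex}
\prod_{w\in N(u)}\bigl((1-\pi_w)^2+V_w\bigr)\le(1-0.62a)^2 .
\end{equation}

Let $W$ be the set of neighbors $w$ for which $uw$ lies in a triangle. For $w\notin W$ we have $V_w=0$, so the factor of $w$ is at most $e^{-2\pi_w}$. For $w\in W$, Lemma~\ref{lem:range} lets us apply Lemma~\ref{lem:log}. The left side of (\ref{eq:vertex}) is therefore at most
\[
\exp\Bigl(-2a+\frac65\Delta\Bigr),\qquad\text{where}\quad
\Delta=\sum_{w\in W}\Bigl(V_w-\frac7{12}\pi_w^2\Bigr).
\]

If $a\le1/3$, then $\Delta\le0$ by Lemma~\ref{lem:sum}, and (\ref{eq:vertex}) follows from $e^{-a}\le1-0.62a$.

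If $a>1/3$, Lemma~\ref{lem:sum} gives $\frac35\Delta<0.032$. The function $a+\ln(1-0.62a)$ is concave. It exceeds $0.1$ at $a=1/3$ and exceeds $0.0324$ at $a=1$, so it exceeds $0.032$ on $[1/3,1]$. Hence $-a+\frac35\Delta\le\ln(1-0.62a)$, which gives (\ref{eq:vertex}).

So the instance is $0.62$-good, and the ratio follows from Theorem~\ref{thm:fixed}.
\qed\end{proof}

\noindent{\bf Notation:}
The vertex $u$ and the set $W$ remain fixed in Lemmas~\ref{lem:range}--\ref{lem:third}. For $w\in N(u)$ and $t\ge0$ we use the following quantities.
\begin{itemize}
\item $h_w(t)=\prob{\xi_w\le t}$ and $\Lambda_w(t)=-\ln(1-h_w(t))$. For $w\in W$ we have $h_w\le1/2$, and we put $b_w=h_w/(1-h_w)=e^{\Lambda_w}-1$.
\item $\Lambda=\sum_{w\in N(u)}\Lambda_w$ and $z=e^{-\Lambda}$. Thus $z(t)$ is the probability that no edge at $u$ has fired by time $t$.
\item $f_w(t)=\prob{A_w\text{ and }\xi_w>t}$. Then $f_w(0)=\pi_w$ and $-df_w=z\,d\Lambda_w$.
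\item $C(t)=\sum_{w\in W}f_w(t)^2$, a nonincreasing function.
\end{itemize}
All integrals over time are restricted to the interval on which $z>0$. Every $f_w$ tends to zero at the right end of this interval.

\begin{lemma}\label{lem:range}
For $w\in W$ we have $\pi_w\le1/2$ and $V_w\le\pi_w/2-\pi_w^2$.
\end{lemma}
\begin{proof}
Let $Y$ be the probability of $A_w$ given all firing times other than $\xi_w$. Then $0\le Y\le1/2$ and $\mathrm{E}[Y]=\pi_w$, so $\Var(Y)\le\pi_w/2-\pi_w^2$.

The variables $\mathrm{E}[Y\mid\xi_y]-\pi_w$, for $y\ne w$, are the projections of $Y-\pi_w$ onto the spaces of mean zero functions of the individual $\xi_y$. These spaces are orthogonal by independence. Hence $V_w\le\Var(Y)$.
\qed\end{proof}

\begin{lemma}\label{lem:sum}
We have $\Delta\le\frac14\bigl(e^{-5/6}-e^{-3/2}\bigr)<0.053$. If $a\le1/3$, then $\Delta\le0$.
\end{lemma}
\begin{proof}
Every common neighbor of $u$ and $w$ belongs to $W$. So Lemma~\ref{lem:variance} gives
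\[
\sum_{w\in W}V_w\le\sum_{y\in W}\int(C-f_y^2)(1+b_y)\,d\Lambda_y\le R_1+R_2,
\]
where
\[
R_1=\sum_{y\in W}\int C\,b_y\,d\Lambda_y,\qquad
R_2=\int C\,d\Lambda-\sum_{y\in W}\int f_y^2\,d\Lambda_y .
\]

We begin with $R_1$. The product $z(t)b_y(t)$ is the probability that $uy$ is the only edge at $u$ to have fired by time $t$. On this event $u$ chooses $y$, so $zb_y\le\pi_y-f_y$. By Lemma~\ref{lem:third}, $C\le z^2/3$. Therefore
\begin{equation}\label{eq:R1}
R_1\le\frac13\sum_{y\in W}\int(\pi_y-f_y)\,(-df_y)=\frac16\sum_{y\in W}\pi_y^2=\frac16C(0).
\end{equation}

For $R_2$, let
\[
r(t)=\min\Bigl\{\frac13,\ \max\Bigl\{0,\ \Lambda(t)-\frac5{12}\Bigr\}\Bigr\}.
\]
We use $f_y^2\ge2rzf_y-r^2z^2$ and the identity $\sum_{y\in W}2zf_y\,d\Lambda_y=-dC$. Since $r(0)=0$ and $C$ tends to zero, integration by parts has no boundary terms, and
\begin{align*}
\sum_{y\in W}\int f_y^2\,d\Lambda_y
&\ge-\int r\,dC-\int r^2z^2\,d\Lambda\\
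&=\int_{\{5/12<\Lambda<3/4\}}C\,d\Lambda-\int r^2z^2\,d\Lambda .
\end{align*}
Bound $C$ by $C(0)$ where $\Lambda\le5/12$, and by $z^2/3$ where $\Lambda\ge3/4$. This gives
\begin{equation}\label{eq:R2}
R_2\le\frac5{12}C(0)+\frac13\int_{\{\Lambda\ge3/4\}}z^2\,d\Lambda+\int r^2z^2\,d\Lambda .
\end{equation}
As $\frac16+\frac5{12}=\frac7{12}$, inequalities (\ref{eq:R1}) and (\ref{eq:R2}) show that $\Delta$ is at most the sum of the last two terms of (\ref{eq:R2}).

If $a\le1/3$, then $\Lambda\le\ln(3/2)<5/12$ at all times, and both terms vanish. In general, substituting $z=e^{-\Lambda}$, their sum is at most
\begin{align*}
e^{-5/6}\int_0^{1/3}s^2e^{-2s}\,ds+\frac49\int_{3/4}^\infty e^{-2s}\,ds
&=e^{-5/6}\Bigl(\frac14-\frac{17}{36}e^{-2/3}\Bigr)+\frac29e^{-3/2}\\
&=\frac14\bigl(e^{-5/6}-e^{-3/2}\bigr),
\end{align*}
as claimed.
\qed\end{proof}

\begin{lemma}\label{lem:variance}
For distinct $w,y\in W$,
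\[
\Var\bigl(\prob{A_w\mid\xi_y}\bigr)=\int f_w^2\,(1+b_y)\,d\Lambda_y .
\]
\end{lemma}
\begin{proof}
Let $\nu$ be the measure $-df_w$, so that $\nu(ds)=\prod_{v\ne w}(1-h_v(s))\,dh_w(s)$. Conditioning on $\xi_y$ replaces the factor $1-h_y(s)$ by an indicator:
\[
\prob{A_w\mid\xi_y}=\int\frac{\mathbf 1\{\xi_y>s\}}{1-h_y(s)}\,\nu(ds).
\]
For $s\le s'$, the covariance of $\mathbf 1\{\xi_y>s\}$ and $\mathbf 1\{\xi_y>s'\}$ is $h_y(s)(1-h_y(s'))$. The variance is therefore
\[
\iint b_y(\min\{s,s'\})\,\nu(ds)\,\nu(ds')=\int\nu\bigl((t,\infty)\bigr)^2\,db_y(t).
\]
Finally, $\nu((t,\infty))=f_w(t)$ and $db_y=(1+b_y)\,d\Lambda_y$.
\qed\end{proof}

\begin{lemma}\label{lem:third}
$C(t)\le z(t)^2/3$ whenever $z(t)>0$.
\end{lemma}
\begin{proof}
Condition on no edge at $u$ having fired by time $t$. The edges $uw$, $w\in W$, then fire independently, each with probability at most $1/2$. The conditional probability that $u$ chooses $w$ is $f_w(t)/z(t)$. List these numbers, for $w\in W$, as $\rho_1\ge\rho_2\ge\cdots$. For each $k$,
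\[
\sum_{i\le k}\rho_i\le1-2^{-k}=\sum_{i\le k}2^{-i}.
\]
Summation by parts against the nonincreasing sequence $\rho_i$, followed by Cauchy--Schwarz, gives
\[
\sum_i\rho_i^2\le\sum_i\rho_i2^{-i}\le\Bigl(\frac13\sum_i\rho_i^2\Bigr)^{1/2}.
\]
Hence $\sum_i\rho_i^2\le1/3$.
\qed\end{proof}

\begin{lemma}\label{lem:log}
If $0\le\pi\le1/2$ and $0\le v\le\pi/2-\pi^2$, then
\[
\ln\bigl((1-\pi)^2+v\bigr)\le-2\pi+1.2\,v-0.7\,\pi^2 .
\]
\end{lemma}
\begin{proof}
Put $X=(1-\pi)^2+v$, so that $(1-\pi)^2\le X\le1-1.5\pi$. The claim becomes
\begin{equation}\label{eq:X}
\ln X-1.2X\le-1.2+0.4\pi-1.9\pi^2 .
\end{equation}
The left side increases up to $X=5/6$ and decreases afterwards. Let $\pi_0=1-\sqrt{5/6}$, which is less than $1/9$.

For $\pi\le\pi_0$ the worst case is $X=(1-\pi)^2$, that is, $v=0$. The claim then follows from $2\ln(1-\pi)\le-2\pi-\pi^2$.

For $\pi\ge1/9$ the worst case is $X=1-1.5\pi$, and we need $-\ln(1-1.5\pi)\ge1.4\pi+1.9\pi^2$. Take five terms of the power series of the left side, and use $\pi^2\ge0.4\pi-0.04$ and $\pi^3\ge0.12\pi-0.016$:
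\begin{align*}
\frac{-\ln(1-1.5\pi)-1.4\pi-1.9\pi^2}{\pi^2}
&\ge\frac{0.1}{\pi}-0.775+1.125\pi+1.26\pi^2+1.5\pi^3\\
&\ge\frac{0.1}{\pi}+1.809\pi-0.8494\\
&\ge2\sqrt{0.1809}-0.8494>0 .
\end{align*}

For $\pi_0\le\pi\le1/9$ the worst case is $X=5/6$. We have just proved (\ref{eq:X}) for this $X$ at both ends of the interval, and its right side is concave in $\pi$.
\qed\end{proof}

\section{Proof of Theorem~\ref{thm:unchosen}}\label{app:unchosen}

Here $w$ is fixed, and we write $A_u=A_{uw}$ and $\pi_u=\pi_{uw}$ for $u\in N(w)$. For $U\subseteq N(w)$ let $q(U)$ be the probability that no $A_u$ with $u\in U$ occurs. Thus $q(\emptyset)=1$ and $q(N(w))=q_w$.

For adjacent $u,y\in N(w)$ let $\sigma_{uy}$ be the standard deviation of $\prob{A_u\mid\xi_{uy}}$. For all other pairs let $\sigma_{uy}=0$. Then $V_{uw}=\sum_{y\in N(w)}\sigma_{uy}^2$.

If $u\neq y$ are not adjacent, then $A_u$ and $A_y$ are independent. If they are adjacent, the two events are independent given $\xi_{uy}$. In either case Cauchy--Schwarz bounds the covariance of their indicators:
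\begin{equation}\label{eq:cov}
\Cov(A_u,A_y)\le\sigma_{uy}\sigma_{yu}.
\end{equation}

\begin{proof}[of Theorem~\ref{thm:unchosen}]
We show by induction on $|U|$ that
\[
q(U)^2\le\prod_{v\in U}n_v(U),\qquad\text{where}\quad
n_v(U)=(1-\pi_v)^2+\sum_{y\in U}\sigma_{vy}^2 .
\]
The case $U=\emptyset$ is trivial, and $U=N(w)$ is the theorem.

Pick $u\in U$ and let $U'=U\setminus\{u\}$. Lemma~\ref{lem:recursion} below, inequality (\ref{eq:cov}) and Cauchy--Schwarz give
\[
q(U)^2\le n_u(U)\Bigl(q(U')^2+\sum_{y\in U'}\sigma_{yu}^2\,q(U'\setminus\{y\})^2\Bigr).
\]
Apply the induction hypothesis, and note that $n_v(U'\setminus\{y\})\le n_v(U')$. The expression in parentheses is then at most
\[
\prod_{v\in U'}n_v(U')+\sum_{y\in U'}\sigma_{yu}^2\prod_{v\in U'\setminus\{y\}}n_v(U')
\le\prod_{v\in U'}\bigl(n_v(U')+\sigma_{vu}^2\bigr).
\]
Since $n_v(U')+\sigma_{vu}^2=n_v(U)$, this completes the induction.
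\qed\end{proof}

\begin{lemma}\label{lem:recursion}
Let $u\in U\subseteq N(w)$ and $U'=U\setminus\{u\}$. Then
\[
q(U)\le(1-\pi_u)\,q(U')+\sum_{y\in U'}\Cov(A_u,A_y)\,q(U'\setminus\{y\}).
\]
\end{lemma}
\begin{proof}
Let $D$ be the event that no $A_y$ with $y\in U'$ occurs. Since $q(U)=\prob{D}-\prob{A_u\cap D}$, we must prove
\begin{equation}\label{eq:goal}
\pi_u\prob{D}-\prob{A_u\cap D}\le\sum_{y\in U'}\Cov(A_u,A_y)\,q(U'\setminus\{y\}).
\end{equation}

Condition on $\xi_{uw}=t<\infty$. This does not affect the events $A_y$, $y\in U'$. The event $A_u$ now says that all other edges at $u$ have firing times greater than $t$. Let $\zeta(t)$ be its probability, and assume $\zeta(t)>0$.

Construct times $\xi'$ from $\xi$ as follows. Replace each $\xi_{uv}\le t$, $v\ne w$, by an independent draw conditioned to exceed $t$, and leave all other times unchanged. Then $\xi'$ has the law of $\xi$ given $A_u$. Write $A'_y$ and $D'$ for the events $A_y$ and $D$ evaluated at $\xi'$.

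For $y\in U'$, the only time at $y$ that can change is $\xi_{uy}$, and it can only grow. So $A_y\subseteq A'_y$. Let $B_y=A'_y\setminus A_y$, and let $D_y$ be the event that no $A_v$ with $v\in U'\setminus\{y\}$ occurs. If $D$ holds and $D'$ fails, then $B_y\cap D_y$ holds for some $y$. Hence
\begin{equation}\label{eq:union}
\prob{D}-\prob{D'}\le\sum_{y\in U'}\prob{B_y\cap D_y}.
\end{equation}

We claim that
\begin{equation}\label{eq:harris}
\prob{B_y\cap D_y}\le\prob{B_y}\,q(U'\setminus\{y\}).
\end{equation}
If $y$ is not adjacent to $u$, then $B_y$ is empty. Otherwise condition on $\xi_{uy}$, $\xi'_{uy}$ and $\xi_{yw}$, none of which affects $D_y$. Now $B_y$ is either empty or is the event that $\xi_{yv}>\xi_{yw}$ for all $v\in N(y)\setminus\{u,w\}$. So it depends only on these times $\xi_{yv}$ and is increasing in them. For any fixed values of the remaining times, $D_y$ is decreasing in them, because delaying $yv$ can only help $v$ to choose $w$. Harris's inequality, followed by averaging, proves (\ref{eq:harris}).

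Substitute (\ref{eq:harris}) into (\ref{eq:union}), multiply by $\zeta(t)$, and integrate over finite $t$ against the law of $\xi_{uw}$. The left side becomes that of (\ref{eq:goal}). The factor $\prob{B_y}=\prob{A'_y}-\prob{A_y}$ becomes
\[
\prob{A_u\cap A_y}-\pi_u\pi_y=\Cov(A_u,A_y).
\]
This proves (\ref{eq:goal}).
\qed\end{proof}

\end{document}
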